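\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\uV}{\underline{V}_0}
\newcommand{\ud}{\underline{d}}
\newcommand{\node}[2]{\underset{#1}{\overset{#2}{\bullet}}}
\newcommand{\edge}{\,\rule[0.55ex]{3em}{0.4pt}\,}

\title{Cables of the Figure-Eight Knot via a Spin Filling and a Rank Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kang, Park, and Taniguchi that no nontrivial cable of the figure-eight knot is torsion in the smooth concordance group. For even winding number, we blow a plumbing up and down to get an equivariant spin filling of a branched cover. The real $10/8$ inequality for closed $4$-manifolds then suffices, and no Floer theory is needed. For odd winding number, we compare the dimensions of two knot Floer groups, without computing the knot Floer complex of the cable or its involution.
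\end{abstract}

\maketitle

\section{Introduction}

The slice--ribbon conjecture predicts that a knot which bounds a smooth disk in $B^4$ also bounds a ribbon disk. Cables of the figure-eight knot $4_1$ have long served as a test of it. Miyazaki~\cite{Miy} showed that these cables and their multiples are not ribbon, yet the $(p,1)$-cables are slice in a rational homology ball, and most concordance invariants vanish on them. The following theorem shows that they give no counterexample.

\begin{thm}[Kang--Park--Taniguchi~\cite{KPT25}]\label{thm:main}
If $p$ and $q$ are coprime and $|p|\ge2$, then the cable $(4_1)_{p,q}$ has infinite order in the smooth concordance group $\mathcal C$.
\end{thm}

The purpose of this article is to give a simpler proof, covering every $p$ and $q$.

\subsection{Previous work}

Signatures reduce the problem to $q=1$. For odd $p$, the result is due to Hom, Kang, Park, and Stoffregen~\cite{HKPS}, who proved the stronger statement that these cables are linearly independent. They compute the knot Floer complex of the cable and extract information about its involution. Kang and Park~\cite{KP} gave another proof using involutive bordered Floer homology.

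The case $p=2$ was settled by Dai, Kang, Mallick, Park, and Stoffregen~\cite{DKMPS}. Aceto, Castro, Miller, Park, and Stipsicz~\cite{ACMPS} reproved non-sliceness in that case from a genus bound of Bryan~\cite{Bry}. They used the following diagrammatic fact, which they trace to Ballinger~\cite{Bal}; see the proof of \cite[Theorem~2.1]{ACMPS}. It holds for $K=4_1$.
\begin{equation}\tag{$*$}\label{eq:disk}
\text{$K$ bounds a smooth disk of homology class $(1,3)$ in $2\CP^2\smallsetminus\mathring B^4$.}
\end{equation}
Fukumoto and Taniguchi~\cite{FT25} combined \eqref{eq:disk} with the relative real $10/8$ inequality of~\cite{KMT} to treat multiples of $(4_1)_{2,1}$. Non-sliceness for $p\equiv2\pmod4$ was proved in~\cite{KPT24}.

For general $p=2^km$, with $k\ge1$ and $m$ odd, the proof in~\cite{KPT25} applies real Seiberg--Witten Floer $K$-theory to the $2^k$-fold branched cover. Its main work is to find the real Floer homotopy types of certain Brieskorn manifolds, using the Mrowka--Ozsv\'ath--Yu description of monopoles and an equivariant lattice homotopy type. These homotopy types are studied further through $w$-invariants in~\cite{FT26}. Hakamada~\cite{Hak} reproved non-sliceness for $4\mid p$ with ordinary Floer spectra, without obtaining infinite order.

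\subsection{Our contribution}

For even $p$, we follow~\cite{KPT25} in using \eqref{eq:disk} and the involution on the $2^k$-fold cover. The new point is that this cover has a smooth equivariant spin filling on which Kato's $10/8$ inequality~\cite{Kato} is an equality (Proposition~\ref{prop:filling}). A slice disk for a multiple of the cable would then give a closed manifold realizing equality, which is impossible. Thus Floer homotopy types, monopoles on Seifert spaces, lattice homology, and signature computations for torus knots all drop out of this case. The filling comes from an equivariant form of the Kervaire--Milnor trick~\cite{KM} for removing a characteristic sphere. Invariant characteristic spheres also occur in~\cite{KPT25}, as input to the lattice computation.

For odd $p$, we keep the order argument of~\cite{HKPS,KP}: there is an almost local map from the trivial complex to exactly one of the cable and its mirror. The new point is that both halves of this statement follow once one reduction map is known to be bijective (Proposition~\ref{prop:criterion}). Bijectivity is checked by counting dimensions. We use the reducible surgery on the cable, as Hendricks and Mallick did in~\cite{HMal}, and the intersections of its immersed curve with a single arc.

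\subsection*{Notation and conventions}
Manifolds are oriented and smooth, and involutions are smooth and preserve orientation. In $K_{p,q}$, the winding number is $p$. We write $-K$ for the concordance inverse of $K$, $cK$ for a $c$-fold connected sum, and $\Sigma_n(K)$ for the $n$-fold cyclic branched cover. For a $4$-manifold $X$ with an involution, $b^+_I(X)$ is the maximal dimension of a positive definite subspace of the $(-1)$-eigenspace of $H_2(X;\mathbb R)$. A class $w$ is \emph{characteristic} if $w\cdot x\equiv x\cdot x\pmod 2$ for all $x\in H_2(X;\Z)$. To \emph{blow up} is to add $\overline{\CP}{}^2$. We \emph{blow down} only spheres of square $+1$, which removes a $\CP^2$ summand.

\section{Some topological constructions}

In this section $K$ is a knot, $p=nm$ with $n=2^k\ge2$ and $m$ odd, and $J=K_{p,-1}$. Let $\tau$ be the deck transformation of order two of $\Sigma_n(J)$.

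\subsection{A plumbing bounded by $\Sigma_n(J)$}

Let $N$ be the linear plumbing
\[
\node{S}{0}\edge\node{M}{p}\edge\node{G}{0}\edge\node{R}{-p}
\]
in which the first vertex is the trace of $0$-surgery on $K$ and the other three are disk bundles over spheres $M$, $G$, $R$. The sphere $S$ is the core of the $2$-handle together with the cone on $K$. It is smooth away from the cone point and meets $M$ transversely once. A Kirby diagram of $N$ consists of $K$ followed by a chain of three meridians, which we also call $M$, $G$, $R$.

Write the bundle over $G$ as $S^2\times D^2$, where $S^2=\C\cup\{\infty\}$. We plumb $R$ at $0$ and $M$ at $1$.

\begin{lem}\label{lem:cable}
The boundary of $N$ is $S^3$, and $\{\infty\}\times\partial D^2\subset\partial N$ is the knot $J$.
\end{lem}

\begin{proof}
The circle in question is the meridian $\mu_G$ of $G$ in the diagram. By a slam dunk, surgery on $K\cup M$ gives $S^3_{-1/p}(K)$, with $G$ as the core of the surgery solid torus. So the exterior of $G$ in this manifold is the exterior of $K$, and $\mu_G$ is a curve of slope $-1/p$ on its boundary. Surgery on $G\cup R$ refills this exterior. Successive slam dunks from the right change the coefficient of $G$ to $1/p$, that of $M$ to $0$, and that of $K$ to $\infty$. The filling is therefore the trivial one, and $\mu_G$ is the $(p,-1)$-cable of $K$.
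\end{proof}

We now form an $n$-fold cyclic cover $P_0\to N$, branched along $R$ and $\{\infty\}\times D^2$. Over $S^2\times D^2$ it is $(z,w)\mapsto(z^n,w)$. Over the bundle of $R$ it is the fiberwise $n$-th power map from the disk bundle of Euler number $-m$. These two maps agree on the plumbing region. Over the rest of $N$ the cover is trivial.

Thus $P_0$ is a simply connected star-shaped plumbing. Its center, again called $G$, has square $0$. One leg is a sphere $R$ of square $-m$. The other $n$ legs consist of spheres $M_i$ and $S_i$ of squares $p$ and $0$, for $i\in\Z_n$. By Lemma~\ref{lem:cable}, $\partial P_0=\Sigma_n(J)$. The involution $\tau$ extends over $P_0$. It rotates $G$, fixes $R$, and exchanges the legs $i$ and $i+n/2$.

\begin{lem}\label{lem:plumbing}
We have $\sigma(P_0)=0$ and $b^+_I(P_0)=n/2$. The class $G+\sum_iS_i$ is characteristic.
\end{lem}

\begin{proof}
As $\Sigma_n(J)$ is a rational homology sphere, the intersection form is nondegenerate of rank $2n+2$. It vanishes on the span of $G,S_1,\dots,S_n$, so the signature is zero. The $(-1)$-eigenspace is the orthogonal sum of the $n/2$ planes spanned by $M_i-M_{i+n/2}$ and $S_i-S_{i+n/2}$, and each plane is indefinite. Finally, $G+\sum_i S_i$ pairs with $G$, $R$, $M_i$, $S_i$ to give $0$, $1$, $2$, $0$. These agree modulo $2$ with the squares $0$, $-m$, $p$, $0$.
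\end{proof}

\subsection{An equivariant spin filling}

\begin{prop}\label{prop:filling}
If $K$ satisfies \eqref{eq:disk}, then $\Sigma_n(J)$ bounds a simply connected spin $4$-manifold $P$, over which $\tau$ extends as an involution, with
\[
\sigma(P)=-8n\qquad\text{and}\qquad b^+_I(P)=n/2.
\]
\end{prop}

\begin{proof}
We modify the interior of $P_0$ so as to blow down the $S_i$, then the $M_i$, and then $G$. Every operation preserves simple connectivity. A characteristic class stays characteristic if we add $\pm\CP^2$ and give the new generator an odd coefficient. After a blow-down, its projection to the orthogonal complement of the sphere is characteristic.

Steps 1 and 2 take place away from the fixed set. We carry them out on the legs $1,\dots,n/2$ and copy them to the other legs by $\tau$. Adding or removing a pair of exchanged $\CP^2$ summands changes $b^+_I$ by $+1$ or $-1$, and a pair of blow-ups does not change it.

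\smallskip
\emph{Step 1.} Replace a ball about the cone point of $S_i$ by a punctured $2\CP^2$, and replace the cone by the disk from \eqref{eq:disk}. Now $S_i$ is a smooth sphere of square $1^2+3^2=10$. Blow up nine of its points, away from $M_i$. The class $G+\sum_iS_i$ is still characteristic, and $S_i^2=1$. Blow down $S_i$. Since $M_i$ met $S_i$ transversely once, it becomes a smooth sphere of square $p-1$. The sphere $G$ is untouched and is now characteristic by itself. On each leg the signature has changed by $2-9-1=-8$, so
\[
\sigma-G^2=-8n,\qquad b^+_I=\frac n2+\frac n2(2-1)=n.
\]

\emph{Step 2.} The spheres $M_i$ and $G$ meet once. As $p$ is even, finger moves of $M_i$ near that point make them meet transversely in exactly $p-1$ points. Blow up $p-2$ of these points. Whatever the sign of the intersection, a blow-up separates the two sheets and lowers both squares by one. Hence $M_i^2=1$, and $M_i$ meets $G$ once. Blow down $M_i$. Then $G$ remains a smooth characteristic sphere, which $\tau$ rotates. On each leg, both $\sigma$ and $G^2$ have dropped by $p-1$, so
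\[
G^2=-n(p-1),\qquad \sigma-G^2=-8n,\qquad b^+_I=n/2.
\]

\emph{Step 3.} Give $\CP^2$ the involution $[x:y:z]\mapsto[x:y:-z]$. It acts trivially on homology and rotates the line $L=\{x=0\}$. On the normal planes at the two fixed points of $L$, it acts by $+1$ and by $-1$. We can therefore form an equivariant connected sum of pairs with $(\CP^2,L)$ at a fixed point of $G$, whichever way $\tau$ acts on the normal plane there. The new $G$ is again a rotated characteristic sphere. Its square has risen by one, while $\sigma-G^2$ and $b^+_I$ are unchanged. Repeat this until $G^2=1$.

An equivariant complex line bundle over a rotated sphere is determined by its degree and the signs at the two poles, and these signs differ when the degree is odd. So a neighborhood of $G$ is equivariantly diffeomorphic to a neighborhood of $L$, whose complement in $\CP^2$ is a ball with a linear action. Thus $G$ can be blown down equivariantly. Call the result $P$. Its intersection form is even, because $G$ was characteristic, and so $P$ is spin. Its signature is the value $-8n$ of $\sigma-G^2$. Since the class of $G$ was invariant, $b^+_I(P)=n/2$.
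\end{proof}

\section{Two concordance obstructions}

\subsection{The real $10/8$ inequality for closed manifolds}

We need Kato's inequality in strict form. This refinement is known, even for manifolds with boundary; see \cite[Theorem~3.41]{KMT} and \cite[Section~6]{MPT}. In the closed case it follows from Kato's construction by Furuta's character argument~\cite{Fur}, which we include.

\begin{prop}\label{prop:kato}
Let $X$ be a closed connected spin $4$-manifold with $H_1(X;\Z_2)=0$ and $\sigma(X)<0$. If an involution of $X$ has a $2$-dimensional fixed component, then $b^+_I(X)>-\sigma(X)/16$.
\end{prop}

\begin{proof}
Put $b=b^+_I(X)$ and $\ell=-\sigma(X)/16$. The involution preserves the unique spin structure, and the fixed surface makes it of odd type. Under these hypotheses Kato proves that $b\ge\ell$ \cite[Theorem~2.3]{Kato}. His proof \cite[Section~5.2]{Kato} constructs an equivariant map of pairs $f\colon(BE,SE)\to(BE',SE')$ between the unit balls and spheres of two representations
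\[
E=\C_2^{a}\oplus(\C_1\oplus\C_3)^{r+\ell},\qquad E'=\C_2^{a+b}\oplus(\C_1\oplus\C_3)^{r}
\]
of $\Z_4=\langle j\rangle$. Here $j$ acts on $\C_s$ by $i^s$. By tom Dieck's formula (see \cite[Section~5.1]{Kato}), the $K$-theoretic degree $\alpha\in R(\Z_4)$ of $f$ has character
\[
\operatorname{tr}_g\alpha=\deg(f^g)\,\frac{\det(1-g\mid E'/E'^g)}{\det(1-g\mid E/E^g)},
\]
where $\deg(f^g)=0$ if the fixed subspaces $E^g$ and $E'^g$ have different dimensions.

Suppose that $b=\ell$. Since $\ell>0$, the dimensions differ for $g=1$ and for $g=j^2$, so the character vanishes there. For $g=j^{\pm1}$ both fixed subspaces are zero, and the character is $2^{b-\ell}=1$. The trivial representation then has multiplicity $\frac14(0+1+0+1)$ in $\alpha$, which is not an integer.
\end{proof}

\subsection{A criterion from involutive knot Floer homology}

Let $\F=\Z_2$, and let $C(K)$ be the knot Floer complex over $\F[U,V]$. The bidegrees of $U$, $V$, and $\partial$ are $(-2,0)$, $(0,-2)$, and $(-1,-1)$. Write $H_{a,b}(K)$ and $\widehat H_{a,b}(K)$ for the homology of $C(K)$ and of $C(K)/(U,V)$ in bidegree $(a,b)$. The module $H(K)$ has rank one, and its homogeneous nontorsion classes have $a,b\le0$. Reduction gives a map
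\[
\rho\colon H_{0,0}(K)\longrightarrow\widehat H_{0,0}(K)=\HFK_0(K,0).
\]
Hendricks and Manolescu~\cite{HM} define a homotopy equivalence $\iota$ of $C(K)$ which exchanges $U$ with $V$ and swaps the two gradings. It acts on both groups above, and $\rho$ commutes with it. We use the following standard facts \cite{HM,HMZ,Zem}.

\begin{enumerate}
\item $V_0(K)=0$ if and only if $H_{0,0}(K)$ contains a nontorsion class. Likewise, $\uV(K)=0$ if and only if it contains a nontorsion class fixed by $\iota$.
\item A concordance induces a bigraded $\F[U,V]$-linear chain map which commutes with $\iota$ up to homotopy and takes nontorsion classes to nontorsion classes.
\item $C(K\#K')\simeq C(K)\otimes C(K')$, with involution $(1+\Phi\otimes\Psi)(\iota\otimes\iota)$. Here the chain maps $\Phi$ and $\Psi$ are the formal derivatives of $\partial$ with respect to $U$ and $V$.
\item $C(-K)$ is dual to $C(K)$, with the dual involution.
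\end{enumerate}

\begin{defn}
A knot $K$ is \emph{almost invariant} if there is a nontorsion class $x\in H_{0,0}(K)$ such that $\iota$ fixes $\rho(x)$.
\end{defn}

In the language of~\cite{HKPS,KP}, this says that $C(K)$ receives an almost local map from the trivial complex. The unknot is almost invariant.

\begin{lem}\label{lem:monoid}
Almost invariance is preserved by concordance and by connected sum.
\end{lem}

\begin{proof}
The first claim follows from (2). For the second, let $x$ and $x'$ be cycles that exhibit almost invariance of the two knots. Their tensor product is nontorsion. Differentiating $\partial y=0$ with respect to $U$ shows that $\Phi y$ is a boundary for every cycle $y$. By (3), the involution therefore sends $[x\otimes x']$ to $[\iota x\otimes\iota x']$, and these two classes have the same reduction.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $J$ be a knot with $V_0(-J)=0$ and $\uV(J)\neq0$. If $\rho\colon H_{0,0}(J)\to\widehat H_{0,0}(J)$ is bijective, then $J$ has infinite order in $\mathcal C$.
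\end{prop}

\begin{proof}
If $J$ were almost invariant, injectivity of $\rho$ would give a nontorsion class of $H_{0,0}(J)$ fixed by $\iota$. This contradicts $\uV(J)\ne0$.

We claim that $-J$ is almost invariant. By (1) and (4), there is a nontorsion cycle of bidegree $(0,0)$ in the dual of $C(J)$. This is a bigraded chain map $f\colon C(J)\to\F[U,V]$ which is a quasi-isomorphism over the field of fractions. For $z\in H_{0,0}(J)$, the value $f(z)\in\F$ is thus $1$ exactly when $z$ is nontorsion. Hence $f(\iota z)=f(z)$. The reduction $\hat f$ is a functional on $\widehat H(J)$, supported in bidegree $(0,0)$, with $\hat f\rho=f$. As $\rho$ is surjective, $\hat f\iota=\hat f$. This proves the claim.

If $cJ$ were slice for some $c\ge1$, then $J$ would be concordant to $(c-1)(-J)$. By Lemma~\ref{lem:monoid}, $J$ would be almost invariant, a contradiction.
\end{proof}

\section{The computation for odd cables}

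In this section $p\ge3$ is odd and $J=(4_1)_{p,1}$. The knot $J$ has genus $p$ and Alexander polynomial $-t^p+3-t^{-p}$.

\subsection{Computation via the reducible surgery}

The figure-eight knot arises from the Borromean rings by $+1$ and $-1$ surgery on two components. By the symmetry of the rings, $S^3_{1/p}(4_1)=S^3_1(T)$, where $T$ arises from $1/p$ and $-1$ surgery on two components. This $T$ is a twist knot, so it is alternating of genus one. Its Alexander polynomial is $-pt+(2p+1)-pt^{-1}$, its signature is $0$, and its Arf invariant is $1$ because $p$ is odd. By \cite[Corollary~7.3]{Gor},
\begin{equation}\label{eq:reducible}
S^3_p(J)\cong S^3_1(T)\mathbin{\#}L(p,1),
\end{equation}
where $L(p,1)$ is $p$-surgery on the unknot. For both $J$ and $T$, the surgery coefficient in \eqref{eq:reducible} equals the genus.

\begin{lem}\label{lem:V0}
We have $V_0(J)=V_0(-J)=0$ and $\uV(J)=1$.
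\end{lem}

\begin{proof}
One crossing change of either sign unknots $4_1$. So $4_1$ is joined to the unknot by a null-homologous annulus in a twice-punctured $\CP^2$, and also in a twice-punctured $\overline{\CP}{}^2$. Cabling the annuli shows that the same is true of $\pm J$. It follows that $S^3_1(\pm J)$ bounds definite manifolds of both signs with $H_1=0$ (compare~\cite{CHH}). By~\cite{OS03}, $-2V_0(\pm J)=d(S^3_1(\pm J))=0$.

The last assertion is a case of the formula in~\cite{HMal}, and can be seen directly. For $r\ge g(K)$, one has $\ud(S^3_r(K),[0])=\frac{r-1}4-2\uV(K)$ \cite[Theorem~1.6]{HM}. Connected sum with a lens space shifts $\ud$ by its $d$-invariant~\cite{HMZ}, which is $\frac{p-1}4$ for the spin structure on $L(p,1)$. So \eqref{eq:reducible} gives $\uV(J)=\uV(T)$. An alternating knot with signature $0$ and Arf invariant $1$ has $\uV=1$ \cite[Theorem~1.7]{HM}.
\end{proof}

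\begin{lem}\label{lem:minus}
We have $\dim H_{0,0}(J)=p+1$ and $H_{1,1}(J)=H_{2,0}(J)=H_{0,2}(J)=0$.
\end{lem}

\begin{proof}
Let $A_s(K)\subset C(K)$ be the summand of bidegrees $(a,b)$ with $a-b=2s$. It is a complex over $\F[W]$, where $W=UV$. For a knot of genus $g\ge1$, the truncated surgery formula of~\cite{OS08} gives relatively graded isomorphisms
\[
\HF^-(S^3_g(K),[0])\cong H_*(A_0),\qquad
\HF^-(S^3_g(K),[1])\cong H_*\operatorname{Cone}\bigl(A_1\oplus A_{1-g}\xrightarrow{v+h}B\bigr),
\]
the second for $g\ge2$. Here $H_*(B)=\F[W]$, and $h_*$ is onto when $V_{g-1}(K)=0$.

Since $T$ is alternating of genus one and signature zero, $C(T)$ is the sum of $\F[U,V]$ and $p$ unit squares~\cite{Pet}. Each square has homology $\F$, in bidegree $(0,0)$. Hence $\HF^-(S^3_1(T))$ is the module
\[
\mathcal M=\F[W]\oplus\F^{\,p},
\]
with all $p+1$ generators in the same degree. By \eqref{eq:reducible}, $\HF^-(S^3_p(J),\mathfrak s)\cong\mathcal M$ up to a shift, for every $\mathrm{spin}^c$ structure $\mathfrak s$.

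In particular $H_*(A_0(J))\cong\mathcal M$. Its generators lie in bidegree $(0,0)$ because $V_0(J)=0$. This gives the dimension of $H_{0,0}(J)$ and the vanishing of $H_{1,1}(J)$.

Next, $0\le V_{p-1}(J)\le V_0(J)=0$, so $h_*$ is a split surjection. The homology of the cone is then $H_*(A_1(J))\oplus\ker h_*$. Thus $H_*(A_1(J))$ is a graded summand of $\mathcal M$ of rank one, and has no class in degree above its highest nontorsion class. Nontorsion classes have $a\le0$, so $H_{2,0}(J)=0$. Applying $\iota$ gives $H_{0,2}(J)=0$.
\end{proof}

\subsection{Computation via immersed curves}

Hanselman, Rasmussen, and Watson~\cite{HRW} associate to a knot an immersed multicurve in a cylinder, punctured at the half-integer heights of one vertical line. When the local systems are trivial, $\dim\HFK(K,0)$ is the minimal intersection number of the multicurve with the vertical segment joining the punctures at heights $\pm\frac12$. The multicurve of $4_1$ has trivial local systems. It consists of a horizontal circle at height $0$ and a figure eight enclosing the punctures at heights $\pm\frac12$.

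By Hanselman and Watson \cite[Theorem~1]{HW}, the multicurve of $K_{p,1}$ is obtained as follows. Place $p$ copies of the picture for $K$ side by side, each stretched vertically by a factor of $p$ and drawn one unit lower than the preceding copy. Join the loose ends. Then slide all punctures horizontally onto one vertical line, dragging the curves along. The result is centered at height $0$.

\begin{lem}\label{lem:hat}
We have $\dim\widehat H_{0,0}(J)\le p+1$.
\end{lem}

\begin{proof}
Consider the picture before the slide, with the $i$-th column of punctures on the line $x=i$. This column is centered at height $\frac{p+1}2-i$, so its figure eight encloses the punctures at heights $\frac12-i$ and $p+\frac12-i$. Draw each figure eight very close to its column. The joined horizontal strands form a line of slope $-1$ through the centers of the columns.

The punctures at heights $-\frac12$ and $\frac12$ lie in columns $1$ and $p$. The slide preserves heights, so the vertical segment between them pulls back to the straight segment from $(1,-\frac12)$ to $(p,\frac12)$. This segment meets the first and last figure eights once each, the other $p-2$ figure eights twice each, and the line once. Therefore $\dim\HFK(J,0)\le2p-1$.

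The Euler characteristic of $\HFK(J,0)$ is the constant term $3$ of the Alexander polynomial. Its part of even Maslov grading thus has dimension at most $\frac12(2p-1+3)=p+1$.
\end{proof}

\begin{rem}
This is where $p\ne1$ is used. For $4_1$ itself, $\widehat H_{0,0}$ has dimension $3$, whereas $H_{0,0}$ has dimension $2$.
\end{rem}

\begin{prop}\label{prop:bijective}
The map $\rho\colon H_{0,0}(J)\to\widehat H_{0,0}(J)$ is bijective.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:minus} and~\ref{lem:hat}, it suffices to prove injectivity. Write $C=C(J)$ and factor $\rho$ through $H_{0,0}(C/V)$. The long exact sequences for multiplication by $V$ on $C$ and by $U$ on $C/V$ contain
\begin{gather*}
H_{0,2}(C)\xrightarrow{\ V\ }H_{0,0}(C)\longrightarrow H_{0,0}(C/V),\\
H_{2,0}(C)\longrightarrow H_{2,0}(C/V)\longrightarrow H_{1,1}(C),\\
H_{2,0}(C/V)\xrightarrow{\ U\ }H_{0,0}(C/V)\longrightarrow\widehat H_{0,0}(J).
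\end{gather*}
By Lemma~\ref{lem:minus}, the first line shows that the first factor of $\rho$ is injective, and the second line shows that $H_{2,0}(C/V)=0$. The third line then shows that the second factor is injective.
\end{proof}

\section{Proof of the main theorem}

The even case holds in the same generality as in~\cite{KPT25}.

\begin{thm}\label{thm:even}
If $K$ satisfies \eqref{eq:disk} and $p\ge2$ is even, then $K_{p,-1}$ has infinite order in $\mathcal C$.
\end{thm}

\begin{proof}
Let $J=K_{p,-1}$, and let $n$ be the largest power of $2$ dividing $p$. Suppose that $cJ$ bounds a disk in $B^4$ for some $c\ge1$. Let $Z$ be the $n$-fold cyclic cover of $B^4$ branched along this disk, with its deck transformation of order two. Since $n$ is a power of $2$, the manifold $Z$ is a $\Z_2$-homology ball (see the proof of \cite[Lemma~2]{CG}).

Take $P$ from Proposition~\ref{prop:filling}, and form the equivariant boundary connected sum of $c$ copies of $P$ at fixed points. Its boundary is equivariantly diffeomorphic to $\Sigma_n(cJ)=\partial Z$. So we obtain a closed manifold with involution
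\[
X=(\natural^cP)\cup(-Z),
\]
whose fixed set has a $2$-dimensional component. As $Z$ is $\Z_2$-acyclic, restriction $H^i(X)\to H^i(\natural^cP)$ is an isomorphism for $i=1,2$, with coefficients in $\Z_2$ or $\mathbb R$. Hence $X$ is spin, $H_1(X;\Z_2)=0$, and
\[
b^+_I(X)=\frac{cn}2=-\frac{\sigma(X)}{16}>0.
\]
This contradicts Proposition~\ref{prop:kato}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversal and mirroring preserve order in $\mathcal C$, and $4_1$ is amphichiral. We may therefore change the signs of $p$ and $q$ freely, and we take $p\ge2$.

If $|q|\ge2$, Litherland's formula~\cite{Lit} shows that $(4_1)_{p,q}$ has the same signature as the torus knot $T_{p,q}$. This is nonzero~\cite{Rud}, so the cable has infinite order. If $|q|=1$ and $p$ is even, apply Theorem~\ref{thm:even} to $K=4_1$. If $|q|=1$ and $p$ is odd, Lemma~\ref{lem:V0} and Proposition~\ref{prop:bijective} verify the hypotheses of Proposition~\ref{prop:criterion} for $(4_1)_{p,1}$.
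\end{proof}

\end{document}
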